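\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cO}{\mathcal{O}}

\title[Two-layer gravity water flows with stagnation points]{A short construction of gravity water flows with two rotational layers and stagnation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Martin and Matioc on small-amplitude periodic gravity waves over two layers of different constant vorticities, with stagnation points inside the fluid. One argument yields all the bifurcation branches and their streamline patterns. For one branch we correct the assertion about the relative size of the surface wave and the internal wave.
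\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

This paper is concerned with two-dimensional periodic gravity waves traveling over a flat bed, on a current made of two layers of constant vorticity. Both the free surface and the interface between the layers are unknown. The flows of interest have stagnation points and, in the frame of the wave, critical layers, that is, regions filled with closed streamlines.

In the absence of stagnation, waves of small and of large amplitude were constructed by Constantin and Strauss, first for regular vorticity \cite{CS04} and then for discontinuous vorticity \cite{CS11}. Waves with critical layers were found by Wahl\'en \cite{W09} and by Constantin and Varvaruca \cite{CV11} for constant vorticity, and by Ehrnstr\"om, Escher and Wahl\'en \cite{EEW11} for affine vorticity. Martin and Matioc \cite{MM} combined the two features. They proved that, for every sufficiently small wavelength, analytic curves of waves with critical layers bifurcate from the two-layer laminar flows. They also located the critical layers and compared the amplitudes of the surface and internal waves. Their result consists of Theorems 3.4--3.6, 4.2 and 4.3 of \cite{MM}, in the numbering of the arXiv version.

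Among later works, two are close to ours. Wheeler \cite{Wh19} proved a bifurcation theorem for two layers of constant density and vorticity, under hypotheses on the dispersion relation. Fan, Mao and Wang \cite{FMW} study the present model with prescribed layer areas. They exclude higher harmonics by a Wronskian comparison when the vertical profile of the mode is positive, and they find closed loops of solutions near a double root. For a vorticity interface between rigid walls we refer to \cite{DMSW, MSW}. These papers have other aims, and we know of no second proof of the short-wave result of \cite{MM}.

The core of the proof in \cite{MM} is the study of a cubic dispersion relation. Its roots are computed by Cardano's formula, expanded for large wave number, and shown one by one to be monotone functions of the wave number, with a separate analysis when the upper layer is irrotational. We do not solve the cubic, and we need no monotonicity. We keep the relation in the form
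\[
(\text{interface factor})\cdot(\text{surface factor})=\text{exponentially small term}
\]
and observe three changes of sign, in three explicit intervals. The intervals alone show that the roots are simple, decide which harmonics can resonate, and give the amplitude ratios and the positions of the critical layers. The rest of the proof shortens as well. We subtract the laminar flow before flattening the layers, so that the linearization can be read off without differentiating the transformed equations. Finally, all the streamline patterns follow from one reduction to the phase portrait of a pendulum.

The formulation, the choice of parameter, the use of the Crandall--Rabinowitz theorem and the link between transversality and simple roots are those of \cite{MM}. Proposition \ref{P:bif} is a criterion of the same kind as those in \cite{FMW, Wh19}. Splitting off a shear flow to leave a harmonic function is customary for constant vorticity, cf.\ \cite{CV11}, and the view of a dispersion relation as a weak coupling of two waves is classical in stability theory, cf.\ \cite{Ca79}. Cat's-eye patterns beneath small waves are analyzed in \cite{EEV, W09}. Our contribution is the short route through these ideas, in particular Lemmas \ref{L:roots} and \ref{L:res}.

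We prove every assertion of the five theorems, apart from a misprint and one statement which is false. On the branch of \cite[Theorem 4.3\,$(i)$]{MM} the internal wave is much larger than the surface wave, and not much smaller as stated there; see Remark \ref{R:comp}.

Section \ref{Sec2} contains the equations and the bifurcation criterion. In Section \ref{Sec3} we locate the roots of the dispersion relation and prove the main result, Theorem \ref{MT}. The streamlines are described in the Appendix.

\section{The governing equations}\label{Sec2}

Fix the gravity constant $g>0$, depths $d_1,d_2>0$, vorticities $\gamma_1\neq\gamma_2$, and $\alpha\in(0,1)$. We write
\[
d:=d_1+d_2,\qquad \delta:=\gamma_1-\gamma_2,\qquad t:=2\pi/L,
\]
where $L>0$ is the wavelength. All functions are even and $L$-periodic in $x$, which we indicate by the subscript $e,per$. In the frame of the wave the fluid occupies the lower and upper layers
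\[
\Omega(f):=\{-d<y<-d_2+f(x)\},\qquad \Omega(f,h):=\{-d_2+f(x)<y<h(x)\}.
\]
The relative velocity is $(\psi_y,-\psi_x)$, and the restrictions $\psi_1,\psi_2$ of the stream function $\psi$ to the two layers have to satisfy
\begin{subequations}\label{PB}
\begin{equation}\label{PBa}
\left\{\begin{array}{ll}
\Delta\psi_1=\gamma_1&\text{in $\Omega(f)$},\\
\Delta\psi_2=\gamma_2&\text{in $\Omega(f,h)$},\\
\psi_1=m&\text{on $y=-d$},\\
\psi_1=\psi_2=\lambda&\text{on $y=-d_2+f(x)$},\\
\psi_2=0&\text{on $y=h(x)$},
\end{array}\right.
\end{equation}
together with
\begin{equation}\label{PBb}
\left\{\begin{array}{ll}
\partial_y\psi_2=\partial_y\psi_1&\text{on $y=-d_2+f(x)$},\\
|\nabla\psi_2|^2+2g(d+h)=Q&\text{on $y=h(x)$}.
\end{array}\right.
\end{equation}
\end{subequations}
Here $m,\lambda,Q$ are constants. A solution of \eqref{PB} solves the steady Euler equations with the pressure $\gamma_i(\psi_i-\lambda)-|\nabla\psi_i|^2/2-gy+\text{const}$. The velocity and the pressure are continuous across the interface, and the pressure is constant on the surface. Since we may change the signs of $\psi,\gamma_1,\gamma_2,m,\lambda$ simultaneously, there is no loss in assuming from now on that
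\begin{equation}\label{cases}
\gamma_2>0\qquad\text{or}\qquad \gamma_2=0>\gamma_1.
\end{equation}

\medskip
\noindent{\bf Laminar flow solutions.}
Given $\Lambda\in\R$, put $\mu:=\Lambda-\gamma_2d_2$ and $\lambda:=\gamma_2d_2^2/2-\Lambda d_2$. The polynomials
\[
\Psi_i(y):=\lambda+\mu(y+d_2)+\frac{\gamma_i}{2}(y+d_2)^2,\qquad y\in\R,\quad i=1,2,
\]
solve \eqref{PB} with $f=h=0$, provided that $m=\Psi_1(-d)$ and $Q=\Lambda^2+2gd$. Note that $\Psi_2(y)=\Lambda y+\gamma_2y^2/2$. As in \cite{MM}, we keep these values of $\lambda,m,Q$ also for non laminar flows, so that $\Lambda$ is the only parameter.

\medskip
\noindent{\bf Conditions for stagnation.}
The horizontal velocity $U$ of the laminar flow equals $\Psi_1'$ on $[-d,-d_2]$ and $\Psi_2'$ on $[-d_2,0]$. It is affine in each layer, and
\begin{equation}\label{U}
U(-d)=\mu-\gamma_1d_1=\Lambda-\Gamma,\qquad U(-d_2)=\mu,\qquad U(0)=\Lambda,
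\end{equation}
where $\Gamma:=\gamma_1d_1+\gamma_2d_2$. If $U$ has opposite signs at the two boundaries of layer $i$, then $\gamma_i\ne0$ and this layer contains a line of stagnation points at the height
\begin{equation}\label{yi}
y_i:=-d_2-\mu/\gamma_i;\qquad\text{in particular,}\quad y_2=-\Lambda/\gamma_2.
\end{equation}

\medskip
\noindent{\bf The analytic setting.}
Let $\X:=\big(C^{3+\alpha}_{e,per}(\R)\big)^2$ and $\Y:=\big(C^{2+\alpha}_{e,per}(\R)\big)^2$. We write $\psi_i=\Psi_i-\varphi_i$ in the physical variables. Then \eqref{PBa} says that $\varphi_i$ is harmonic in layer $i$, with
\begin{equation}\label{DP}
\varphi_1\big|_{y=-d}=0,\qquad
\varphi_i\big|_{y=-d_2+f}=\mu f+\frac{\gamma_i}{2}f^2,\qquad
\varphi_2\big|_{y=h}=\Lambda h+\frac{\gamma_2}{2}h^2.
\end{equation}
With $\varphi_1,\varphi_2$ determined in this way, \eqref{PBb} becomes
\begin{equation}\label{NP}
\Phi(\Lambda,(f,h))=0,
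\end{equation}
where $\Phi=(\Phi_1,\Phi_2)$ is given by
\begin{align*}
\Phi_1&:=(\partial_y\varphi_1-\partial_y\varphi_2)\big|_{y=-d_2+f}-\delta f,\\
\Phi_2&:=\Big[\Lambda(\partial_y\varphi_2-\gamma_2h)-gh-\tfrac12(\partial_y\varphi_2-\gamma_2h)^2-\tfrac12(\partial_x\varphi_2)^2\Big]\Big|_{y=h}.
\end{align*}
To describe its linearization, we set for $\tau\ge0$
\[
a_i:=\tau\coth(\tau d_i),\qquad b:=\frac{\tau}{\sinh(\tau d_2)},
\]
taking limits at $\tau=0$, and
\begin{equation}\label{M}
I:=(a_1+a_2)\mu-\delta,\qquad S:=a_2\Lambda^2-\gamma_2\Lambda-g,\qquad
M(\tau,\Lambda):=\begin{pmatrix}I&-b\Lambda\\-b\Lambda\mu&S\end{pmatrix}.
\end{equation}

\begin{lem}\label{L:lin}
There is a ball $\cO\subset\X$ centered at $0$ such that $\Phi:\R\times\cO\to\Y$ is real-analytic and $\Phi(\Lambda,0)=0$. The derivative $\partial_{(f,h)}\Phi(\Lambda,0)$ multiplies the coefficient $(f_k,h_k)$ of $\cos(ktx)$ by the matrix $M(kt,\Lambda)$, for every $k\geq0$. If $\Lambda\mu\neq0$, it is a Fredholm operator of index zero.
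\end{lem}

\begin{proof}
Let $\theta(x,y)$ be affine in $y$ on each of the strips $\Omega_1:=\Omega(0)$ and $\Omega_2:=\Omega(0,0)$, with values $0,f,h$ at $y=-d,-d_2,0$. For small $(f,h)$ the map $\Theta(x,y):=(x,y+\theta)$ takes the strips onto the layers, and transforms $\partial_x$ and $\partial_y$ into
\[
\partial_x-\frac{\theta_x}{1+\theta_y}\partial_y\qquad\text{and}\qquad\frac{1}{1+\theta_y}\partial_y.
\]
The transformed Dirichlet problem on $\Omega_i$ is thus given by an operator
\[
C^{3+\alpha}_{e,per}(\overline\Omega_i)\to C^{1+\alpha}_{e,per}(\overline\Omega_i)\times\big(C^{3+\alpha}_{e,per}(\R)\big)^2
\]
which depends analytically on $(f,h)$. At $(f,h)=0$ it is $w\mapsto(\Delta w,w|_{\partial\Omega_i})$, an isomorphism by Schauder theory \cite[Chapter 6]{GT}. It therefore has an analytic inverse for $(f,h)$ in a ball $\cO$, and so $\varphi_i\circ\Theta$ and $\Phi$ are analytic.

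The data \eqref{DP} vanish at $(f,h)=0$. Hence replacing the inverse by its value at $0$ causes only a quadratic error: locally uniformly in $\Lambda$,
\begin{equation}\label{exp}
\varphi_i\circ\Theta=H_i+O\big(\|(f,h)\|_\X^2\big)\qquad\text{in $C^{3+\alpha}_{e,per}(\overline\Omega_i)$},
\end{equation}
where $H_1,H_2$ are harmonic in the strips and take the values $0,\mu f,\Lambda h$ at $y=-d,-d_2,0$. The linear part of $\Phi$ is consequently
\[
\Big(\partial_y(H_1-H_2)\big|_{y=-d_2}-\delta f,\ \ \Lambda\,\partial_yH_2\big|_{y=0}-(g+\gamma_2\Lambda)h\Big).
\]
With $\tau=kt$, $p=\mu f_k$ and $q=\Lambda h_k$, the $k$-th cosine coefficients of $H_1$ and $H_2$ are
\begin{equation}\label{chi}
\chi_1(y)=p\,\frac{\sinh(\tau(y+d))}{\sinh(\tau d_1)},\qquad
\chi_2(y)=\frac{q\sinh(\tau(y+d_2))-p\sinh(\tau y)}{\sinh(\tau d_2)}.
\end{equation}
Since $(\chi_1'-\chi_2')(-d_2)=(a_1+a_2)p-bq$ and $\chi_2'(0)=a_2q-bp$, we obtain \eqref{M}.

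Finally, $M(\tau,\Lambda)-\tau\operatorname{diag}(2\mu,\Lambda^2)$ is a constant matrix plus a term that decays exponentially in $\tau$. The corresponding operator is a constant matrix plus a convolution with a smooth kernel. It is bounded on $\X$, hence compact from $\X$ to $\Y$. The multiplier with symbol $kt$ is the composition of $\partial_x$ with the periodic Hilbert transform. By Privalov's theorem, that this transform is bounded on $C^{\alpha}$ \cite[Chapter III, \S13]{Zy}, the multiplier is an isomorphism between the mean-zero subspaces of $C^{3+\alpha}_{e,per}(\R)$ and $C^{2+\alpha}_{e,per}(\R)$. It thus has index zero, and the last claim follows.
\end{proof}

We use the theorem of Crandall and Rabinowitz \cite{CR71} in its analytic form \cite[Section 8.3]{BT}.

\begin{thm}[Crandall and Rabinowitz]\label{CR}
Let $\X,\Y$ be real Banach spaces, $\cO\subset\X$ an open neighborhood of $0$, and $\Phi:\R\times\cO\to\Y$ a real-analytic map with $\Phi(\cdot,0)=0$. Suppose that $T:=\partial_w\Phi(\Lambda_*,0)$ is Fredholm of index zero, that its kernel is spanned by $w_*\ne0$, and that $\partial_\Lambda\partial_w\Phi(\Lambda_*,0)[w_*]\notin\operatorname{Im}T$. Then the zeros of $\Phi$ near $(\Lambda_*,0)$ are the points $(\Lambda,0)$ and the points of a real-analytic curve $(\Lambda(s),w(s))$, $|s|<\varepsilon$, with $\Lambda(s)=\Lambda_*+O(s)$ and $w(s)=sw_*+O(s^2)$.
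\end{thm}

The dispersion relation of the problem is $D(\tau,\Lambda)=0$, where
\begin{equation}\label{DR}
D(\tau,\Lambda):=\det M(\tau,\Lambda)=I\,S-b^2\Lambda^2\mu.
\end{equation}
For each $\tau\geq0$ this is a cubic polynomial in $\Lambda$, as the leading coefficient $(a_1+a_2)a_2-b^2$ is positive.

\begin{prop}\label{P:bif}
Let $L>0$, and let $\Lambda_*\notin\{0,\gamma_2d_2\}$ be a simple root of $D(t,\cdot)$ such that $D(kt,\Lambda_*)\neq0$ for $k=0$ and for all integers $k\ge2$. Put $(f_*,h_*):=(b\Lambda,I)$, evaluated at $(\tau,\Lambda)=(t,\Lambda_*)$. Then there is a real-analytic curve $(\Lambda,(f,h)):(-\varepsilon,\varepsilon)\to\R\times\cO$ of solutions of \eqref{NP} with
\begin{equation}\label{curve}
\Lambda(s)=\Lambda_*+O(s),\qquad (f,h)(s)=s(f_*,h_*)\cos(tx)+O(s^2)\quad\text{in $\X$}.
\end{equation}
It is laminar only at $s=0$, and it contains all non laminar solutions near $(\Lambda_*,0)$.
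\end{prop}

\begin{proof}
Let $\tau=t$. For every $\Lambda$, the column $v:=(b\Lambda,I)^\top$ and the row $\ell:=(S,b\Lambda)$ satisfy
\[
Mv=(0,D)^\top,\qquad \ell M=(D,0).
\]
At $\Lambda_*$ we have $b\Lambda\neq0$, so $M$ has rank one, $v$ spans its kernel, and $\ell$ annihilates its image. By Lemma \ref{L:lin}, $\partial_{(f,h)}\Phi(\Lambda_*,0)$ is Fredholm of index zero with kernel spanned by $v\cos(tx)$. Differentiating the first identity in $\Lambda$ and multiplying by $\ell$, we find that $\ell\,(\partial_\Lambda M)\,v=b\Lambda\,\partial_\Lambda D\neq0$ at $\Lambda_*$. Thus $(\partial_\Lambda M)v$ is not in the image of $M$, which is the transversality condition of Theorem \ref{CR}.
\end{proof}

\section{Analysis of the dispersion relation}\label{Sec3}

For large $\tau$ the last term in \eqref{DR} is negligible, so we look for the roots of $D$ near those of $S$ and of $I$. Let $J:=[9/10,11/10]$ and
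\[
J_\pm(\tau):=\pm\sqrt{g/\tau}\;J,\qquad J_0(\tau):=\gamma_2d_2+\frac{\delta}{2\tau}\,J.
\]
For large $\tau$ these three intervals are disjoint and contain neither $0$ nor $\gamma_2d_2$.

\begin{lem}\label{L:roots}
For all large $\tau$, the cubic $D(\tau,\cdot)$ has three simple roots $\Lambda_j(\tau)\in J_j(\tau)$, $j\in\{-,0,+\}$. As $\tau\to\infty$,
\begin{equation}\label{lim}
\begin{aligned}
&|I|\to\infty\ \text{ and }\ \mu I>0&&\text{at $\Lambda_\pm(\tau)$},\\
&S\to+\infty\ \text{ if $\gamma_2>0$},\qquad S\to-g\ \text{ if $\gamma_2=0$}\qquad&&\text{at $\Lambda_0(\tau)$}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We have $a_i/\tau\to1$ and $b\to0$, so $b^2\Lambda^2\mu\to0$ on the three intervals. The following limits are uniform in $z\in J$.

If $\Lambda=\pm z\sqrt{g/\tau}$, then $S\to g(z^2-1)$. Moreover $\tau|\mu|\to\infty$, so that $I/(\tau\mu)\to2$ and $|I|\to\infty$.

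If $\mu=z\delta/(2\tau)$, then $I\to\delta(z-1)$. Moreover $S\to+\infty$ if $\gamma_2>0$, and $S\to-g$ if $\gamma_2=0$.

Thus, on each interval, one of the factors $I,S$ stays away from zero, while the other has nonzero limits of opposite signs at the two endpoints. Hence $D$ changes sign on each of three disjoint intervals. Being a cubic, it has exactly one root in each, and these roots are simple.
\end{proof}

\begin{lem}\label{L:res}
For all large $t$ and each $j$ we have $D(0,\Lambda_j(t))\neq0$. If $D(kt,\Lambda_j(t))=0$ for an integer $k\geq2$, then $\gamma_2=0$, $j=0$ and $\Lambda_0(t)=\Lambda_-(kt)$.
\end{lem}

\begin{proof}
As $t\to\infty$, $\Lambda_j(t)$ tends to $0$ or to $\gamma_2d_2$ without being equal to its limit. It therefore eventually avoids the finitely many roots of $D(0,\cdot)$.

If $D(kt,\Lambda_j(t))=0$ with $k\geq2$, then $\Lambda_j(t)=\Lambda_l(kt)$ for some $l$, so $J_j(t)$ meets $J_l(kt)$. The case $l=j$ is impossible because $11/9<\sqrt2$, and $\{j,l\}=\{+,-\}$ is excluded by the signs. Hence exactly one of $j,l$ is $0$. For $\gamma_2>0$ this cannot happen when $t$ is large, since $J_0$ shrinks to $\gamma_2d_2$ and $J_\pm$ shrink to $0$. For $\gamma_2=0$ and large $t$ we have $|\Lambda_0(kt)|\leq|\delta|/t<|\Lambda_\pm(t)|$, which forces $j=0$. Then $l=-$, because $\Lambda_0(t)<0$ by \eqref{cases}.
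\end{proof}

\subsection{Existence of water flows with critical layers}
In the next theorem, a critical layer is said to be \emph{near} the interface or the surface if the line $y=y_i$, to which it shrinks as $s\to0$, approaches $y=-d_2$ or $y=0$, respectively, as $L\to0$.

\begin{thm}[Bifurcation from $\Lambda_-$, $\Lambda_0$ and $\Lambda_+$]\label{MT}
Let $\gamma_1\neq\gamma_2$ satisfy \eqref{cases}, and let $\alpha\in(0,1)$. There is $L_0>0$ with the following property. Let $L\leq L_0$, $j\in\{-,0,+\}$ and $\Lambda_*:=\Lambda_j(2\pi/L)$. If $\gamma_2=0$ and $j=0$, assume also that
\begin{equation}\label{NR}
\Lambda_*\neq\Lambda_-(2\pi k/L)\qquad\text{for all integers $k\geq2$}.
\end{equation}
\begin{itemize}
\item[$(i)$] Problem \eqref{NP} has a real-analytic curve of solutions $(\Lambda,(f,h)):(-\varepsilon,\varepsilon)\to\R\times\cO$ satisfying \eqref{curve}. The curve contains exactly one laminar flow.
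\item[$(ii)$] The amplitude of the surface wave divided by that of the internal wave tends to $|h_*/f_*|$ as $s\to0$. As $L\to0$, this number tends to $\infty$ if $j=\pm$, and to $0$ if $j=0$.
\item[$(iii)$] For $0<|s|<\varepsilon$, the layers listed in Table \ref{T1}, and no others, contain a critical layer of closed streamlines. The streamline pattern is the one described in Lemma \ref{L:stream}.
\end{itemize}
If $\gamma_2=0$, $j=0$ and \eqref{NR} fails for some $k\geq2$, then the curve belonging to $j=-$ and to the wavelength $L/k$ bifurcates from $(\Lambda_*,0)$.
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|l|c|c|}
\hline
Root&Vorticities&Signs of $U$&Critical layers&$f_*h_*$&Theorem in \cite{MM}\\
\hline
$\Lambda_0$&$\gamma_1>\gamma_2>0$&$-,+,+$&lower, near the interface&$+$&3.4\,$(ii)$\\
$\Lambda_0$&$\gamma_2>\gamma_1\geq0$&$-,-,+$&upper, near the interface&$-$&3.4\,$(i)$\\
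$\Lambda_0$&$\gamma_2>0>\gamma_1$&$+,-,+$&both, near the interface&$-$&3.4\,$(i)$\\
$\Lambda_+$&$\gamma_2>0$, $\Gamma>0$&$-,-,+$&upper, near the surface&$-$&3.5\,$(i)$\\
$\Lambda_+$&$\gamma_2>0$, $\Gamma\leq0$&$+,-,+$&lower; upper, near the surface&$-$&3.5\,$(ii)$\\
$\Lambda_-$&$\gamma_2>0$, $\Gamma<0$&$+,-,-$&lower&$+$&3.6\\
$\Lambda_-$&$\gamma_2=0>\gamma_1$&$+,-,-$&lower, near the interface&$+$&4.2\\
$\Lambda_0$&$\gamma_2=0>\gamma_1$&$+,-,-$&lower, near the interface&$-$&4.3\,$(i)$\\
\hline
$\Lambda_-$&$\gamma_2>0$, $\Gamma\geq0$&$-,-,-$&none&$+$&\\
$\Lambda_+$&$\gamma_2=0>\gamma_1$&$+,+,+$&none&$+$&\\
\hline
\end{tabular}
\medskip
\caption{The bifurcating flows for small $L$, with $\Gamma=\gamma_1d_1+\gamma_2d_2$. The signs of $U$ are taken at the bed, the interface and the surface. The two waves are in phase if $f_*h_*>0$ and in anti-phase if $f_*h_*<0$.}\label{T1}
\end{table}

\begin{proof}
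Lemmas \ref{L:roots} and \ref{L:res} verify the hypotheses of Proposition \ref{P:bif}, which gives $(i)$. The first part of $(ii)$ follows from \eqref{curve}. Since $IS=b^2\Lambda^2\mu\neq0$ at $\Lambda_*$, we have
\begin{equation}\label{ratio}
\frac{f_*}{h_*}=\frac{b\Lambda}{I},\qquad \frac{h_*}{f_*}=\frac{b\Lambda\mu}{S}.
\end{equation}
By \eqref{lim}, the first quotient tends to $0$ if $j=\pm$, and the second does so if $j=0$. This proves $(ii)$.

Put $p:=\mu f_*$ and $q:=\Lambda_*h_*$. Then $pq=b\Lambda_*^2\mu I$ has the sign of $\mu I$, which is also the sign of $S$. By \eqref{lim}, $pq>0$ except when $\gamma_2=0$ and $j=0$, in which case $pq<0$. The signs of $U$ in the table are read off from \eqref{U} and $\Lambda_*\in J_j(t)$, and $f_*h_*$ has the sign of $\Lambda_*\mu pq$. In particular Lemma \ref{L:stream} applies. It yields a critical layer precisely in those layers across which $U$ changes sign. Its position is given by \eqref{yi}: it is near the interface when $\mu\to0$, and in the upper layer it is near the surface when $\Lambda_*\to0$. This proves $(iii)$.

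The last assertion is the case $j=-$ of what we have just proved, applied to $L/k\le L_0$.
\end{proof}

\begin{rem}\label{R:comp}
The determinant in \cite{MM} is $2D$, and its roots are numbered there in decreasing order. So $(\Lambda_1,\Lambda_2,\Lambda_3)$ is $(\Lambda_0,\Lambda_+,\Lambda_-)$ if $\gamma_2>0$, and $(\Lambda_+,\Lambda_0,\Lambda_-)$ if $\gamma_2=0$. The kernel vector used there is $-(f_*,h_*)$, which amounts to replacing $s$ by $-s$. The last sentence of Theorem \ref{MT} is \cite[Theorem 4.3\,$(ii)$]{MM}. The range $(0,\infty)$ printed for $\Lambda(s)$ in Theorems 3.6, 4.2 and 4.3 of \cite{MM} should read $(-\infty,0)$.

For $\gamma_2=0$, \cite[Theorem 4.3]{MM} asserts that the surface wave dominates on the branch through the middle root. This is true in the resonant case $(ii)$ of that theorem, but not in case $(i)$. Indeed, the middle root is $O(1/t)$, so by \eqref{ratio} the quotient $h_*/f_*=b\Lambda_*^2/(a_2\Lambda_*^2-g)$ is exponentially small.
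\end{rem}

\appendix
\section{The streamline pattern}\label{App}

We consider the curve of Proposition \ref{P:bif}. The quantities $\mu$, $U$ and $y_i$ refer to $\Lambda_*$, and $\chi_1,\chi_2$ are the functions \eqref{chi} with $\tau=t$, $p=\mu f_*$ and $q=\Lambda_*h_*$. The numbers $f_*,h_*,p,q$ are all nonzero.

\begin{lem}\label{L:stream}
Assume that $U(-d)\neq0$, and that $pq>0$ or $\gamma_2=0$. For small $s\neq0$ the following hold.
\begin{itemize}
\item[$(i)$] For $0<x<L/2$, the derivatives $f'$ and $h'$ have the signs of $-sf_*$ and $-sh_*$. For these $x$, $\psi_x$ has the sign of $sp$ in the lower layer, and also in the upper layer if $pq>0$.
\item[$(ii)$] If $U$ does not vanish in layer $i$, then $\partial_y\psi_i$ has the sign of $U$, and all streamlines in this layer are periodic graphs.
\item[$(iii)$] If $U$ changes sign in layer $i$, then $\partial_y\psi_i$ vanishes exactly on a smooth graph $y=\xi(x)$, across which it changes sign. The layer has exactly two stagnation points per period, a center and a saddle, at $x=0$ and $x=L/2$. The center is at $x=0$ if and only if $sp\gamma_i>0$. Consecutive saddles are joined by two separatrices. These lie within $O(\sqrt{|s|})$ of $y=y_i$ and bound a region filled by closed streamlines around the center. The remaining streamlines of the layer are periodic graphs.
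\end{itemize}
\end{lem}

\begin{proof}
Since $\Theta$ differs from the identity by $O(s)$ in $C^3$ on each strip, \eqref{exp} and \eqref{curve} give
\begin{equation}\label{psi}
\psi_i=\Psi_i(y)-s\chi_i(y)\cos(tx)+r_i,\qquad \|r_i\|_{C^3}=O(s^2),
\end{equation}
on the closure of layer $i$, with $\Psi_i$ taken at $\Lambda(s)$. This implies $(ii)$, because $\psi_i$ is constant on each boundary of the layer.

The functions $\partial_xr_i$ and $\partial_{xy}r_i$ are odd and periodic in $x$, so they vanish for $x\in(L/2)\mathbb Z$. Their gradients are $O(s^2)$. Integrating along the curves $x\mapsto\Theta(x,y)$, we see that both functions are $O(s^2|\sin(tx)|)$. Therefore
\begin{equation}\label{psix}
\partial_x\psi_i=st\sin(tx)\big(\chi_i(y)+O(s)\big),\qquad \partial_{xy}\psi_i=st\sin(tx)\big(\chi_i'(y)+O(s)\big),
\end{equation}
and in the same way $(f',h')=-st\sin(tx)\big((f_*,h_*)+O(s)\big)$. Now $\chi_1'$ has the sign of $p$, and $\partial_x\psi_1=0$ on the bed. If $pq>0$, then $\chi_2$ has the sign of $p$ on $[-d_2,0]$. This proves $(i)$.

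In case $(iii)$ we have $\gamma_i\neq0$, and $\chi_i(y_i)$ has the sign of $p$. By \eqref{psi}, $\partial_{yy}\psi_i=\gamma_i+O(s)$ in $C^1$, and $\partial_y\psi_i$ has opposite signs on the two boundaries of the layer. So $\partial_y\psi_i(x,\cdot)$ has exactly one zero $\xi(x)=y_i+O(s)$. The function $\xi$ is even and periodic, and it is smooth by the implicit function theorem, with
\begin{equation}\label{xi}
\xi'(x)=-st\sin(tx)\big(\chi_i'(y_i)/\gamma_i+O(s)\big).
\end{equation}
Put $V(x):=\psi_i(x,\xi(x))/\gamma_i$. Taylor's formula in $y$, with integral remainder, gives $\psi_i/\gamma_i=V+(y-\xi)^2G/2$, where $G=1+O(s)$ in $C^1$. With $\eta:=(y-\xi)\sqrt G$, the map $(x,y)\mapsto(x,\eta)$ is a $C^1$ change of variables in the layer, and by \eqref{psix}
\[
\frac{\psi_i}{\gamma_i}=\frac{\eta^2}{2}+V(x),\qquad V'(x)=st\sin(tx)\big(\chi_i(y_i)/\gamma_i+O(s)\big).
\]
This is the energy of a pendulum. The potential $V$ is even, periodic and strictly monotone on $[0,L/2]$, and it has nondegenerate extrema at the endpoints. Its minimum is at $0$ exactly when $sp\gamma_i>0$. The minimum gives the center and the maximum gives the saddle. The streamlines are the curves $\eta=\pm\sqrt{2(e-V(x))}$. They are closed for $\min V<e<\max V$, they are the separatrices for $e=\max V$, and they are periodic graphs for $e>\max V$. As $\max V-\min V=O(s)$, the separatrices lie in a region $|\eta|=O(\sqrt{|s|})$, and hence inside the layer.
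\end{proof}

\begin{rem}
For the flows of Theorem \ref{MT} and small $L$, the function $\xi$ is strictly monotone on $[0,L/2]$, in the direction given by \eqref{xi}. Indeed, $\chi_1'$ never vanishes, and $\chi_2'(y_2)$ is a positive multiple of $q\cosh(t(y_2+d_2))-p\cosh(ty_2)$. If $j=0$, then $q/p=b\Lambda_*^2/S\to0$ and $y_2\to-d_2$, so the second term dominates. If $j=+$, then $p/q=b\mu/I\to0$ and $y_2\to0$, so the first term dominates.

Our description differs in some details from the auxiliary lemmas in the Appendix of \cite{MM}. The direction of $\xi$ given by \eqref{xi} is opposite to that stated in Lemmas A.1, A.2 and A.5 there. Moreover, Lemma A.2 omits the lower critical layer in the third row of Table \ref{T1}, and Lemma A.6 does not reflect the anti-phase in the eighth row.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT}
B.~Buffoni and J.~Toland.
\newblock {\em Analytic Theory of Global Bifurcation}.
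\newblock Princeton University Press, Princeton, 2003.

\bibitem{Ca79}
R.~A. Cairns.
\newblock {\em The role of negative energy waves in some instabilities of parallel flows}.
\newblock J. Fluid Mech., 92, 1--14, 1979.

\bibitem{CS04}
A.~Constantin and W.~Strauss.
\newblock {\em Exact steady periodic water waves with vorticity}.
\newblock Comm. Pure Appl. Math., 57(4), 481--527, 2004.

\bibitem{CS11}
A.~Constantin and W.~Strauss.
\newblock {\em Periodic traveling gravity water waves with discontinuous vorticity}.
\newblock Arch. Ration. Mech. Anal., 202(1), 133--175, 2011.

\bibitem{CV11}
A.~Constantin and E.~Varvaruca.
\newblock {\em Steady periodic water waves with constant vorticity: regularity and local bifurcation}.
\newblock Arch. Ration. Mech. Anal., 199(1), 33--67, 2011.

\bibitem{CR71}
M.~G. Crandall and P.~H. Rabinowitz.
\newblock {\em Bifurcation from simple eigenvalues}.
\newblock J. Functional Analysis, 8, 321--340, 1971.

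\bibitem{DMSW}
A.~Doak, K.~Matthies, J.~Sewell, and M.~H. Wheeler.
\newblock {\em Large-amplitude periodic solutions to the steady Euler equations with piecewise constant vorticity}.
\newblock arXiv:2506.17002, 2025.

\bibitem{EEV}
M.~Ehrnstr\"om, J.~Escher, and G.~Villari.
\newblock {\em Steady water waves with multiple critical layers: interior dynamics}.
\newblock J. Math. Fluid Mech., 14, 407--419, 2012.

\bibitem{EEW11}
M.~Ehrnstr\"om, J.~Escher, and E.~Wahl\'en.
\newblock {\em Steady water waves with multiple critical layers}.
\newblock SIAM J. Math. Anal., 43(3), 1436--1456, 2011.

\bibitem{FMW}
Y.~Fan, Y.~Mao, and Q.~Wang.
\newblock {\em Closed bifurcation loops for periodic gravity waves with two layers of constant vorticity}.
\newblock arXiv:2611.35612, 2026.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}.
\newblock Springer, Berlin, 2001.

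\bibitem{MM}
C.~I. Martin and B.-V. Matioc.
\newblock {\em Gravity water flows with discontinuous vorticity and stagnation points}.
\newblock Commun. Math. Sci., 14(2), 415--441, 2016; arXiv:1503.01335.

\bibitem{MSW}
K.~Matthies, J.~Sewell, and M.~H. Wheeler.
\newblock {\em Solitary solutions to the steady Euler equations with piecewise constant vorticity in a channel}.
\newblock arXiv:2310.11345, 2023.

\bibitem{W09}
E.~Wahl\'en.
\newblock {\em Steady water waves with a critical layer}.
\newblock J. Differential Equations, 246(6), 2468--2483, 2009.

\bibitem{Wh19}
M.~H. Wheeler.
\newblock {\em On stratified water waves with critical layers and Coriolis forces}.
\newblock Discrete Contin. Dyn. Syst., 39(8), 4747--4770, 2019.

\bibitem{Zy}
A.~Zygmund.
\newblock {\em Trigonometric Series}, Vol.~I, 2nd edition.
\newblock Cambridge University Press, Cambridge, 1959.

\end{thebibliography}
\end{document}
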